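\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar{\partial}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\IM}{Im}

\title{Non-positively curved polyhedral metrics\\ on complex hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
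Davis, Okun and Zheng expected that closed complex hyperbolic manifolds have no non-positively curved polyhedral metrics; Panov found an exception in complex dimension two. We obtain non-existence results for \emph{ordinary} polyhedral metrics, a class that contains Panov's example and is defined by a condition on links in codimension four. We show that Kottwitz ball quotients of dimension \(p-1\), with \(p\geq5\) prime, have no ordinary non-positively curved polyhedral metric. Among ordinary polyhedral K\"ahler metrics, there are none on fake projective planes, and none of non-positive curvature on any compact ball quotient of dimension at least \(10\). The problem without the condition on links is left open.
\end{abstract}

\section{Introduction and main results}

This article compares two kinds of non-positive curvature on a closed manifold: that of Riemannian metrics and that of polyhedral (piecewise Euclidean) metrics which are locally CAT(0).

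Every real hyperbolic manifold has a non-positively curved polyhedral metric, by a convex hull construction of Charney-Davis-Moussong \cite{CDM}. Irreducible locally symmetric manifolds of higher rank have none, by the rigidity theorems of Davis-Okun-Zheng \cite{DOZ} and Leeb \cite{Leeb}. These theorems depend on flats and say nothing in negative curvature. The complex hyperbolic case goes back to questions of Gromov \cite[Section 7.A]{Gro} and Davis-Moussong \cite[Section 7.3]{DM}, and a negative answer was predicted in \cite[Section 1.3]{DOZ}. However, Panov \cite{Pan2} constructed a non-positively curved polyhedral K\"ahler metric on a compact quotient of the \(2\)-ball. It is then natural to ask whether such metrics exist on all ball quotients, and whether they exist in all dimensions.

We answer both questions in the negative for metrics whose singularities are of the following kind.

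\begin{definition}\label{def:ord}
A polyhedral metric on an \(m\)-manifold is \textbf{ordinary} if the following holds for every tangent cone of the form \(\R^{m-4}\times C\). If the unit sphere of \(C\) is a \(3\)-sphere whose singular set is a disjoint union of circles, then these circles are unknotted and their pairwise linking numbers are \(0\) or \(\pm1\).
\end{definition}

Nothing is required when the singular set of the sphere is a graph with branch points. Panov's metric is ordinary, since its singular curves have smooth, pairwise transverse branches.

\subsection{Polyhedral K\"ahler metrics on ball quotients}

A \emph{polyhedral K\"ahler} (PK) metric on a complex manifold \(X\) is a polyhedral metric that induces the topology of \(X\) and is K\"ahler away from its singular set \(X^s\), see \cite{Pan1,dBP1}. A \emph{ball quotient} is a compact manifold \(\B^n/\Gamma\), where \(\Gamma\subset PU(n,1)\) is a torsion free lattice. We always assume \(n\geq2\).

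\begin{theorem}[Totally geodesic singularities]\label{thm:geod}
Let \(X\) be a projective manifold with a K\"ahler metric \(\omega\) of constant holomorphic sectional curvature. Then the singular set of any ordinary PK metric on \(X\) is a union of immersed hypersurfaces that are totally geodesic for \(\omega\).
\end{theorem}

No relation between the two metrics is assumed, and the cone angles are arbitrary. On \(\CP^n\) the conclusion is that \(X^s\) is a hyperplane arrangement, which is the setting of the classification in \cite{dBP2}.

We say that \(\B^n/\Gamma\) is of \emph{division type} if \(\Gamma\) is commensurable with an arithmetic lattice in the special unitary group of a division algebra of degree \(n+1\) with an involution of the second kind. All fake projective planes are of this type, see \cite{DMPV} and the references there.

\begin{corollary}\label{cor:div}
A ball quotient of division type has no ordinary PK metric.
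\end{corollary}

The next result needs no arithmetic hypothesis. It can be compared with Vinberg's bound on the dimension of cocompact hyperbolic reflection groups \cite{Vin}.

\begin{theorem}[Dimension bound]\label{thm:dim}
Suppose that a ball quotient of dimension \(n\) has an ordinary PK metric all of whose cone angles are bigger than \(2\pi\). Then these angles are smaller than \(2\pi n/(n-1)\), and \(n\leq9\).
\end{theorem}

The hypothesis on the angles holds whenever the metric is non-positively curved.

\subsection{Arbitrary holonomy}

Following \cite{Kli}, the congruence lattices in the above special unitary groups, with \(n+1\) prime, are called \emph{Kottwitz lattices}. For these we can drop the K\"ahler assumption.

\begin{theorem}[Non-existence]\label{thm:kott}
Let \(n+1\geq5\) be prime and let \(X\) be the quotient of \(\B^n\) by a torsion free Kottwitz lattice. Then no closed manifold homotopy equivalent to \(X\) has an ordinary non-positively curved polyhedral metric.
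\end{theorem}

\noindent\textbf{What is not proved.} Theorem \ref{thm:kott} falls short of a full answer to the question of \cite{DOZ}, because we cannot remove the word `ordinary'. Our proof shows that any remaining metric would be a PK metric on \(X\) in which every singular hypersurface contains a stratum of cusps or tangencies. Theorem \ref{thm:geod} itself fails in the presence of such strata: the symmetric square of a flat sphere with cone points is a PK metric on \(\CP^2\) singular along a conic and some of its tangent lines \cite[Example 1]{Pan1}.

\subsection{Outline of the article}

\textbf{Section \ref{sec:res}} proves Theorem \ref{thm:geod}. The residue of the Levi-Civita connection splits the tangent sequence of each singular hypersurface, and an argument of Mok then applies.

\textbf{Section \ref{sec:dim}} proves Theorem \ref{thm:dim}. Residue formulas along a chain of strata bound the cone angles from above. The Hodge index theorem with local coefficients bounds their average from below. The two bounds are incompatible when \(n\geq10\).

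\textbf{Section \ref{sec:harm}} proves Theorem \ref{thm:kott}. We justify the Siu-Sampson formula for polyhedral targets and deduce that the harmonic homotopy equivalence is a holomorphic homeomorphism.

\section{Residues and the tangent sequence}\label{sec:res}

\subsection{Extension of the residues}

Let \(g\) be a PK metric on \(X\) and let \(\nabla\) be its Levi-Civita connection. We use the following results of de Borbon-Panov \cite[Theorems 1.6, 1.7 and Section 6.5]{dBP1}.

\begin{itemize}
\item[(P1)] \(X^s\) is a complex hypersurface. Near its smooth points, \(g\) is holomorphically isometric to the product of \(\C^{n-1}\) with the cone \(|z|^{2b}|dz|^2\) of angle \(2\pi(1+b)\), where \(b\neq0\).
\item[(P2)] Outside an analytic subset \(X_3\) of codimension at least \(3\), each singular point of \(X^s\) has a neighbourhood holomorphically isometric to a neighbourhood of the origin in \(\C^{n-2}\times C\), where \(C\) is a PK cone.
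\item[(P3)] There are coordinates \(C\cong\C^2\) in which the dilations of \(C\) are \((z_1,z_2)\mapsto(t^{c_1}z_1,t^{c_2}z_2)\), with \(c_1,c_2>0\).
\end{itemize}

By (P1), near a smooth point of \(X^s=\{z=0\}\) and in any holomorphic frame,
\begin{equation}\label{eq:log}
\nabla=d+bP\,\frac{dz}{z}+\text{(holomorphic)} .
\end{equation}
The restriction of \(P\) to \(X^s\) is independent of choices. It is a rank one projection with kernel \(TX^s\).

\begin{notation}
Let \(D\) be an irreducible component of \(X^s\). We write \(\hat D\) for its normalization and \(D^*\subset\hat D\) for the complement of the preimage of \(X_3\).
\end{notation}

The next lemma is a version of the extension result for residues in \cite[Section 6.8]{dBP1}.

\begin{lemma}\label{lem:ext}
If \(g\) is ordinary, then \(D^*\to X\) is an immersion of a complex manifold, and \(P\) extends to a holomorphic projection of \(TX|_{D^*}\) with kernel \(TD^*\).
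\end{lemma}

\begin{proof}
By (P2) it is enough to consider the cone \(C\). By (P3) its unit sphere is a \(3\)-sphere, whose singular set is the link of the plane curve \(C^s\). A branch of a plane curve with unknotted link is smooth, and linking numbers are intersection multiplicities. Hence the branches of \(C^s\) are smooth and pairwise transverse.

If there are two branches, take coordinates in which they are the axes. By Equation \eqref{eq:log}, the coefficient of \(dz_i\) in the connection matrix, multiplied by \(z_i\), is holomorphic away from the origin. It extends by Hartogs' theorem.

If there are at least three branches, the dilations preserve three tangent lines, so \(c_1=c_2\). Then the branches are lines and \(\nabla\) is invariant under scalar multiplication. Therefore \(P\) is constant along each line.

In both cases the identities \(P^2=P\), \(\tr P=1\) and \(P|_{TD^*}=0\) persist by continuity.
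\end{proof}

\subsection{Proof of Theorem \ref{thm:geod}}

Compact submanifolds of complex space forms with split tangent sequence are totally geodesic. This is due to Van de Ven \cite{VdV} for \(\CP^n\) and to Mok \cite{Mok} in general. As \(D^*\) need not be compact, we run Mok's argument on curves.

\begin{proof}[Proof of Theorem \ref{thm:geod}]
Let \(N\) be the normal bundle of \(D^*\). Let \(\sigma_\xi:TD^*\to N\) be the second fundamental form for \(\omega\), so that \(\sigma_\xi\eta\) is the class of \(\nabla^\omega_\xi\eta\). In a complex space form the curvature vector \(R(\xi,\bar\zeta)\eta\) lies in the span of \(\xi\) and \(\eta\). Hence \(\sigma\) is holomorphic.

Let \(\iota:N\to TX|_{D^*}\) be the holomorphic splitting given by the image of \(P\), and let \(\iota_0\) be the \(\omega\)-orthogonal splitting. Differentiating \(\langle\eta,\iota_0\nu\rangle=0\), for holomorphic sections \(\eta\) of \(TD^*\) and \(\nu\) of \(N\), gives
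\begin{equation}\label{eq:dbar}
\bp_{\bar\xi}\,\iota_0=-\sigma_\xi^* .
\end{equation}
The difference \(\iota_0-\iota\) takes values in \(TD^*\), so \(\phi(\xi)=\sigma_\xi\circ(\iota_0-\iota)\) is a scalar \((1,0)\)-form on \(D^*\). Equation \eqref{eq:dbar} gives \((\bp_{\bar\xi}\phi)(\xi)=-|\sigma_\xi|^2\). By Stokes' theorem, \(\sigma_\xi=0\) whenever \(\xi\) is tangent to a compact curve in \(D^*\).

The complement of \(D^*\) in the projective variety \(\hat D\) has codimension at least two. So every tangent vector of \(D^*\) is tangent to a complete intersection curve contained in \(D^*\). We conclude that \(\sigma=0\).
\end{proof}

For a ball quotient, Theorem \ref{thm:geod} says that the preimage of \(X^s\) in \(\B^n\) is the union of a locally finite \(\Gamma\)-invariant collection \(\mH\) of complex hyperplanes. This collection is non-empty because \(X\) has no smooth flat metric. A non-empty intersection \(L\) of members of \(\mH\) is called a \emph{flat}. By local finiteness, its stabilizer \(\Gamma_L\) acts cocompactly on it.

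\begin{proof}[Proof of Corollary \ref{cor:div}]
After passing to a finite cover, we may assume that \(\Gamma\) lies in a division algebra \(A\) of endomorphisms of \(\C^{n,1}\). Take \(H\in\mH\). The group \(\Gamma_H\) is cocompact on \(H\cong\B^{n-1}\), so it contains a commutator \(\gamma\neq1\). Since \(\Gamma_H\) preserves the line in \(\C^{n,1}\) orthogonal to \(H\), this line is fixed pointwise by \(\gamma\). Thus \(\gamma-1\in A\) is non-zero and not invertible, a contradiction.
\end{proof}

\section{The dimension bound}\label{sec:dim}

In this section we assume the hypotheses of Theorem \ref{thm:dim}. Each \(H\in\mH\) has a weight \(b_H>0\) and a projection \(P_H\), as in Equation \eqref{eq:log}. By Lemma \ref{lem:ext} and Hartogs' theorem, \(P_H\) is holomorphic on all of \(H\). Orthogonality refers to the complex hyperbolic metric, normalized by
\begin{equation}\label{eq:curv}
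R(\xi,\bar\xi)\eta=-|\xi|^2\eta-\langle\eta,\xi\rangle\xi .
\end{equation}

\subsection{Weights of flats}

\begin{lemma}
\(P_H\) is the orthogonal projection onto the normal line \(N_H\).
\end{lemma}

\begin{proof}
By Equation \eqref{eq:dbar}, \(\tau=\iota_0-\iota\) is a holomorphic section of \(\Hom(N_H,TH)\) over the compact manifold \(H/\Gamma_H\). Equation \eqref{eq:curv} gives \((\p\bp|\tau|^2)(\xi,\bar\xi)\geq|\langle\tau\nu,\xi\rangle|^2\), where \(\nu\) is a unit normal. Evaluating at a maximum of \(|\tau|^2\) shows that \(\tau=0\).
\end{proof}

\begin{definition}
A flat \(L\) is \textbf{irreducible} if the normals of the hyperplanes containing it cannot be divided into two non-empty mutually orthogonal families. Along any flat \(L\) of codimension \(k\geq1\) we set
\[S_L=\sum_{H\supset L}b_HP_H,\qquad b_L=\frac1k\tr S_L .\]
\end{definition}

\begin{lemma}\label{lem:scalar}
If \(L\) is irreducible then \(S_L\) acts on the normal space \(N_L\) as multiplication by \(b_L\).
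\end{lemma}

\begin{proof}
Use ball coordinates centred at a point of \(L\), so that the hyperplanes through it have linear equations \(\ell_H\). Extend each \(P_H\) holomorphically off \(H\). By Equation \eqref{eq:log} and Hartogs' theorem,
\begin{equation}\label{eq:local}
\nabla=d+\sum_{H\ni0}b_HP_H\frac{d\ell_H}{\ell_H}+\text{(holomorphic)} .
\end{equation}
Rescaling shows that \(d+\sum b_HP_H(0)\,d\ell_H/\ell_H\) is flat. Such a connection satisfies \([S_L,P_H]=0\) for all \(H\supset L\), see \cite[Proposition 2.3]{CHL} or \cite[Section 3.1]{dBP1}. Hence each \(N_H\) with \(H\supset L\) is an eigenline of the self-adjoint operator \(S_L\). Eigenlines that are not orthogonal have the same eigenvalue, and the lemma follows.
\end{proof}

\subsection{Upper bound for the angles}

\begin{notation}
Put \(\lambda=c_1(K_X)/(n+1)\) and \(v(L)=\int_{L/\Gamma_L}\lambda^{\dim L}\). For a \(\Gamma_L\)-invariant real divisor \(E\) on \(L\) we write
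\[\deg_LE=v(L)^{-1}\,E\cdot\lambda^{\dim L-1},\]
the intersection number being computed on \(L/\Gamma_L\).
\end{notation}

By Equation \eqref{eq:curv}, each \(N_H\) has first Chern class \(-\lambda\), and the canonical class of \(L/\Gamma_L\) is \((\dim L+1)\lambda\).

\begin{lemma}\label{lem:rel}
Let \(L\) be an irreducible flat of codimension \(1\leq k<n\). Let \(M\) run over the flats of codimension \(k+1\) contained in \(L\). Then
\begin{align}
\deg_L\sum_{M}(\tr S_M-\tr S_L)\,M&=n+1+kb_L,\label{eq:r1}\\
\deg_L\sum_{M\text{ irreducible}}b_M\,M&\leq n-k+1,\label{eq:r2}\\
\deg_L\sum_{M\text{ irreducible}}(b_M-b_L)\,M&=1+b_L.\label{eq:r3}
\end{align}
\end{lemma}

\begin{proof}
The residue formula for \(\det\nabla\) says that \(\sum b_HH\) represents \((n+1)\lambda\). On restricting to \(L\), each \(H\supset L\) contributes \(-b_H\lambda\) and the other hyperplanes contribute their intersections with \(L\). This is Equation \eqref{eq:r1}.

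Next we use the induced connection on \(L\), as in \cite[Section 8.2]{dBP1}. Let \(\xi,\eta\) be holomorphic vector fields tangent to every \(H\supset L\). By the model in (P1), \(\nabla_\xi\eta\) is tangent to these hyperplanes too. The terms of Equation \eqref{eq:local} with \(H\supset L\) contribute nothing along \(L\), because \(d\ell_H(\xi)/\ell_H\) is holomorphic and \(P_H\eta\) vanishes on \(H\). So \(\nabla\) induces a logarithmic connection on \(TL\), whose polar coefficient along \(M\) is \(S_M|_{TL}\). The residue formula gives
\begin{equation}\label{eq:r4}
\deg_L\sum_M\tr(S_M|_{TL})\,M=n-k+1 .
\end{equation}

If \(M\) is irreducible, then \(\tr(S_M|_{TL})=b_M\) by Lemma \ref{lem:scalar}, and \(\tr S_M=(k+1)b_M\). If \(M\) is reducible, then the hyperplanes through \(M\) are those through \(L\) and one more, whose normal is orthogonal to \(N_L\). In this case \(\tr(S_M|_{TL})=\tr S_M-\tr S_L>0\). Now \eqref{eq:r4} implies \eqref{eq:r2}. Subtracting \eqref{eq:r4} from \eqref{eq:r1} and dividing by \(k\) gives \eqref{eq:r3}.
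\end{proof}

\begin{proposition}\label{prop:upper}
\(b_H<1/(n-1)\) for every \(H\in\mH\).
\end{proposition}

\begin{proof}
Let \(m_k\) be the largest weight of an irreducible flat of codimension \(k\). By Equation \eqref{eq:r3}, such flats exist for all \(1\leq k\leq n\), and \(m_{k+1}>m_k\). Take \(L\) of codimension \(k<n\) with \(b_L=m_k\). Since \(b_M-b_L\leq(1-m_k/m_{k+1})\,b_M\), Lemma \ref{lem:rel} gives
\[1+m_k\leq(n-k+1)\Big(1-\frac{m_k}{m_{k+1}}\Big).\]
In terms of \(a_k=m_k/(1+m_k)\), this reads \((n-k+1)\,a_k\leq(n-k)\,a_{k+1}\). Hence \(na_1\leq a_n<1\).
\end{proof}

\subsection{Lower bound for the angles}

\begin{notation}
Let \(e_H\in\C^{n,1}\) be a unit vector orthogonal to \(H\), and put \(s(H,H')=|\langle e_H,e_{H'}\rangle|^2\). If \(H\) and \(H'\) meet, this number equals \(\tr(P_HP_{H'})\). For \(j=0,1,2\) define
\[\mu_j(H)=\deg_H\sum_{H'\neq H}b_{H'}\,s(H,H')^j\,(H\cap H'),\]
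with \(s^0=1\). For a \(\Gamma\)-invariant function \(f\) on \(\mH\), we write \([f]\) for its average over \(\mH/\Gamma\) with weights \(b_Hv(H)\).
\end{notation}

Equations \eqref{eq:r1} and \eqref{eq:r3}, together with Lemma \ref{lem:scalar}, give
\begin{equation}\label{eq:mom}
\mu_0(H)=n+1+b_H,\qquad\mu_1(H)=1+b_H .
\end{equation}
We estimate \([\mu_2]\) from both sides. For the upper bound we use cycles with local coefficients, of the kind studied in \cite{FM}. The Jacobi polynomial below plays the same role as in the bounds for systems of lines in \cite{DGS}.

\begin{lemma}\label{lem:hodge}
\([\mu_2]\leq\dfrac{2}{n+2}+[b]\).
\end{lemma}

\begin{proof}
Let \(V=\C^{n,1}\) and let \(W\) be the space of real trace free tensors in \(S^2V\otimes S^2\bar V\). It is a non-trivial irreducible representation of \(PU(n,1)\) with an invariant symmetric form. Let \(w_H\) be the projection of \(e_H^2\otimes\bar e_H^2\) to \(W\). There is a constant \(c>0\) such that
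\[\langle w_H,w_{H'}\rangle=c\,G(s(H,H')),\qquad G(s)=(n+2)(n+3)s^2-4(n+2)s+2 .\]
For a definite form on \(V\) this is the addition formula for spherical harmonics of bidegree \((2,2)\). It is an identity between contractions of tensors, so it holds in any signature.

A point of \(\B^n\) is a negative line \(\ell\subset V\). Grade \(W\) by the number of factors in \(\ell\) minus the number of factors in \(\bar\ell\), using \(V=\ell\oplus\ell^\perp\). This makes \(W\) a polarized variation of Hodge structure of weight zero on \(X\), and the invariant Hermitian form has sign \((-1)^p\) on \(W^{p,-p}\). At points of \(H\) we have \(e_H\in\ell^\perp\), so \(w_H\in W^{0,0}\). Therefore
\[Z=\sum_{H\in\mH}b_H\,H\otimes w_H\]
is a closed \(W\)-valued current on \(X\) of total type \((1,1)\).

By Deligne's K\"ahler identities \cite[Section 2]{Zuc}, the Laplacian on \(W\)-valued forms preserves total type and commutes with the Lefschetz operator. So the harmonic representative of \(Z\) has total type \((1,1)\). It is primitive, because \(H^{2n}(X,W)\) is dual to \(W^\Gamma\), which vanishes by Borel density. Its components are a primitive \((1,1)\)-form with values in \(W^{0,0}\), and forms of types \((2,0)\) and \((0,2)\) with values in \(W^{\mp1,\pm1}\). Each has non-positive Hermitian square against \(\omega^{n-2}\). Hence \(Z\cdot Z\cdot\lambda^{n-2}\leq0\).

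To compute this number, restrict \(Z\) to each \(H/\Gamma_H\) and pair it with \(w_H\). The hyperplane \(H\) itself contributes \(-c\,b_HG(1)\lambda\), where \(G(1)=n(n+1)\). We obtain
\[(n+2)(n+3)[\mu_2]-4(n+2)[\mu_1]+2[\mu_0]-n(n+1)[b]\leq0 .\]
The lemma follows on substituting Equation \eqref{eq:mom}.
\end{proof}

\begin{lemma}\label{lem:frame}
Let \(P_1,\ldots,P_r\) be rank one orthogonal projections of \(\C^2\), with \(r\geq3\). Let \(b_i>0\) be such that \(\sum b_iP_i\) is a scalar, and put \(s_{ij}=\tr(P_iP_j)\). Then
\[\sum_{i\neq j}b_ib_j\,(4s_{ij}^2-s_{ij})\geq0 .\]
\end{lemma}

\begin{proof}
Normalize \(\sum b_i=1\). Then \(\sum_{j\neq i}b_js_{ij}=\frac12-b_i\), so \(b_i\leq\frac12\). By Cauchy-Schwarz, \(\sum_{j\neq i}b_js_{ij}^2\geq(\frac12-b_i)^2/(1-b_i)\). It is therefore enough to show that
\[\Phi=\sum_ib_i\varphi(b_i)\geq0,\qquad\text{where }\varphi(t)=\frac{(1-2t)(1-3t)}{1-t},\]
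for all \(b_i\in(0,\frac12]\) with sum \(1\).

The function \(\varphi\) is decreasing and non-negative on \([0,\frac13]\), and non-positive on \([\frac13,\frac12]\). If \(r\geq4\), the two smallest \(b_i\) are at most \(\frac13\) and their sum is at most \(\frac12\). Replacing them by their sum does not increase \(\Phi\). So we may assume that \(r=3\) and \(b_1\geq b_2\geq b_3\). In this case
\[\Phi=\sum_{i<j}(b_i-b_j)^2(t_{ij}-2),\qquad t_{ij}=\frac1{(1-b_i)(1-b_j)} .\]
We have \(t_{12}\geq t_{13}\geq2\), because \((1-b_1)(1-b_3)\leq2b_1(1-b_1)\leq\frac12\). Moreover, \(t_{13}+t_{23}\geq4/(1-b_3^2)\geq4\). Hence \(\Phi\geq(b_2-b_3)^2(t_{13}+t_{23}-4)\geq0\).
\end{proof}

\subsection{Proof of Theorem \ref{thm:dim}}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
The bound on the angles is Proposition \ref{prop:upper}. Grouping terms according to the \(\Gamma\)-orbits of flats \(M\) of codimension two, we have
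\[\sum_{H\in\mH/\Gamma}b_Hv(H)\mu_j(H)=\sum_Mv(M)\sum_{\substack{H\neq H'\\H\cap H'=M}}b_Hb_{H'}\,s(H,H')^j .\]
For \(j=1,2\) the reducible flats contribute zero. An irreducible \(M\) lies in at least three hyperplanes and satisfies the hypothesis of Lemma \ref{lem:frame}, by Lemma \ref{lem:scalar}. Hence \(4[\mu_2]\geq[\mu_1]=1+[b]\). Lemma \ref{lem:hodge} and Proposition \ref{prop:upper} now give
\[1\leq\frac8{n+2}+3[b]<\frac8{n+2}+\frac3{n-1}.\]
The right hand side is at most \(1\) when \(n\geq10\).
\end{proof}

\section{Harmonic maps to polyhedral manifolds}\label{sec:harm}

The aim of this section is the following reduction.

\begin{proposition}\label{prop:PK}
Let \(X=\B^n/\Gamma\) be a ball quotient with \(H^0(X,S^2\Omega^1_X)=0\). Let \(K\) be a closed non-positively curved polyhedral manifold homotopy equivalent to \(X\). Then \(K\) is isometric to \(X\) equipped with a PK metric.
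\end{proposition}

We follow the method of Siu \cite{Siu2} and Sampson \cite{Sam}. The regularity theorem that Gromov-Schoen \cite{GS} use for buildings does not apply to \(K\), so we justify the integration by parts in a different way.

\subsection{Derivatives}

Fix a triangulation of \(K\) by Euclidean simplices. We need the following facts from \cite{GS} and \cite[Section 2]{KS}.
\begin{itemize}
\item There is a \(\Gamma\)-equivariant, locally Lipschitz, harmonic map \(u:\B^n\to\tilde K\).
\item The squared distance between two harmonic maps to a CAT(0) space is subharmonic.
\item If \(v\) is a harmonic map to a CAT(0) cone and \(\rho\) is its distance to the vertex, then
\begin{equation}\label{eq:rho}
\Delta\rho^2=2|dv|^2
\end{equation}
weakly. This is the first variation of the energy under \(v\mapsto(1+t\varphi)v\).
\end{itemize}

Suppose that \(u(x)\) lies in an open \(k\)-simplex \(F\). Near \(u(x)\) the space \(\tilde K\) is the product of \(\R^k\) and a CAT(0) cone. Accordingly, near \(x\) we have
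\begin{equation}\label{eq:split}
u=(f,v),
\end{equation}
where \(f\) is a smooth harmonic map to \(\R^k\) and \(v\) is a harmonic map to the cone. We write \(Y=\{\rho=0\}\) for the local preimage of \(F\).

\begin{notation}
Define the partial derivatives of \(u\) at \(x\) by \(u_i(x)=f_i(x)\) and \(u_{ij}(x)=f_{ij}(x)\). They are tangent vectors to \(F\). We write \(du_i=\sum_j u_{ij}dx_j\), and we use a dot for the Euclidean product and its complex bilinear extension. The same definitions apply to \(v\), and \(u_i=(f_i,v_i)\), \(u_{ij}=(f_{ij},v_{ij})\) at all nearby points. The tensors \(\gamma^u=(u_i\cdot u_j)\) and \(\gamma^v=(v_i\cdot v_j)\) agree almost everywhere with the pull-back metrics, because \(\rho\) has zero differential at almost every point of \(Y\).
\end{notation}

\begin{lemma}\label{lem:sob}
Locally, \(\gamma^u\in W^{1,2}\cap L^\infty\), \(|u_{ij}|\in L^2\) and \(d(u_i\cdot u_j)=du_i\cdot u_j+u_i\cdot du_j\). The same holds for \(v\).
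\end{lemma}

\begin{proof}
Let \(\xi\) be a Killing field with flow \(\phi_t\). The function \(\gamma^u(\xi,\xi)\) is a bounded limit of the subharmonic functions \(t^{-2}d(u\circ\phi_t,u)^2\). So it is bounded and subharmonic, and hence locally in \(W^{1,2}\). Killing fields span the tangent bundle, so \(\gamma^u\in W^{1,2}\), and likewise \(\gamma^v\in W^{1,2}\).

In the splitting \eqref{eq:split} we have \(\Delta\gamma^u(\xi,\xi)\geq\Delta|\xi f|^2=2|d(\xi f)|^2\) as measures. Restricting to the preimage of each open simplex and summing shows that \(|u_{ij}|\in L^2\). Finally, \(\gamma^v\) vanishes on \(Y\), so \(d\gamma^v=0\) almost everywhere on \(Y\). There the product rule reduces to the one for \(f\).
\end{proof}

We say that a property holds \emph{quasi-everywhere} if it holds outside a set of zero \(W^{1,2}\)-capacity. Functions in \(W^{1,2}\) have Lebesgue points quasi-everywhere, and sets of \(\sigma\)-finite Hausdorff measure in real codimension two have zero capacity \cite[Sections 4.7 and 4.8]{EG}.

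\begin{lemma}\label{lem:rank}
Quasi-everywhere on \(Y\), the Lebesgue value of \(\gamma^v\) has rank at most one.
\end{lemma}

\begin{proof}
Let \(x\in Y\) be a Lebesgue point with value \(Q\). In normal coordinates at \(x\), let \(\rho_0\) be a subsequential limit of \(\rho(ry)/r\) as \(r\to0\). Equation \eqref{eq:rho} gives \(\Delta\rho_0^2=2\tr Q\). The inequality \(d\rho\otimes d\rho\leq\gamma^v\) gives \(\rho_0(y)^2\leq Q(y,y)\). Thus \(Q(y,y)-\rho_0(y)^2\) is a non-negative harmonic function that vanishes at the origin, and so it is zero. It follows that
\[\rho(y)^2=Q(y,y)+o(|y|^2).\]
In particular, every limiting direction of \(Y\) at \(x\) lies in \(\ker Q\). The points of a set at which all limiting directions lie in a subspace of codimension two are covered by countably many Lipschitz graphs of codimension two \cite[Lemma 15.13]{Mat}. These graphs have zero capacity.
\end{proof}

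\subsection{The Gauss equation}

\begin{lemma}\label{lem:gauss}
\(d(u_i\cdot du_j)=du_i\wedge du_j\) in the sense of distributions, where the wedge product is combined with the dot product.
\end{lemma}

\begin{proof}
We prove the identity near \(x\) by descending induction on the dimension of the open simplex that contains \(u(x)\). It holds for the smooth factor \(f\) in \eqref{eq:split}. So we must prove it for \(v\), knowing that it holds outside \(Y\).

Put \(z=v_i+\sqrt{-1}\,v_j\). By the product rule, the identity is equivalent to
\[d\IM(\bar z\cdot dz)=\IM(d\bar z\wedge dz).\]
Define
\[p=z\cdot\bar z,\qquad q=z\cdot z,\qquad w=\frac q{\sqrt p},\qquad y=\bar z-\frac{\bar q}pz,\qquad r=|y|=\sqrt{\frac{p^2-|q|^2}p},\]
with \(w,y,r\) equal to zero where \(p=0\). Note that \(p^2-|q|^2=4|v_i\wedge v_j|^2\). By Lemma \ref{lem:sob}, the functions
\[\frac q{\sqrt{p+\delta}}\qquad\text{and}\qquad\Big(\delta+\frac{p^2-|q|^2}{p+\delta}\Big)^{1/2}\]
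have gradients bounded by \(C|dz|\), uniformly in \(\delta>0\). Letting \(\delta\to0\) we get \(w,r\in W^{1,2}\cap L^\infty\). By Lemma \ref{lem:rank}, \(r=0\) quasi-everywhere on \(Y\).

For the scalar function \(w\) we have \(d\IM(\bar w\,dw)=\IM(d\bar w\wedge dw)\). It remains to show that \(d\beta=\psi\), where
\[\beta=\IM(\bar z\cdot dz)-\tfrac12\IM(\bar w\,dw),\qquad\psi=\IM(d\bar z\wedge dz)-\tfrac12\IM(d\bar w\wedge dw)\in L^1 .\]
We know this outside \(Y\). Moreover, \(\beta=\IM(y\cdot dz)\), so
\begin{equation}\label{eq:beta}
|\beta|\leq r\,|dz| .
\end{equation}

Let \(\chi_\epsilon=\chi(r/\epsilon)\), where \(\chi\) is smooth, equal to \(0\) on \([0,1]\) and equal to \(1\) on \([2,\infty)\). For a test form \(\varphi\), the form \(\chi_\epsilon\varphi\) vanishes quasi-everywhere on \(Y\). By \cite[Theorem 9.1.3]{AH} and truncation, it is a \(W^{1,2}\)-limit of uniformly bounded test forms supported outside \(Y\). So we may test the equation \(d\beta=\psi\) against \(\chi_\epsilon\varphi\). By \eqref{eq:beta},
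\[\int|d\chi_\epsilon|\,|\beta|\leq C\int_{\{\epsilon<r<2\epsilon\}}|dr|\,|dz|\longrightarrow0\quad\text{as }\epsilon\to0 .\]
Hence \(d\beta=\psi\,\mathbf 1_{\{r>0\}}\) on the whole neighbourhood. This form equals \(\psi\) outside \(Y\), where both are \(d\beta\). It also equals \(\psi\) almost everywhere on \(Y\), where \(dz\) and \(dw\) vanish.
\end{proof}

\begin{corollary}\label{cor:pluri}
\(\p\bp u=0\) almost everywhere. If \(H^0(X,S^2\Omega^1_X)=0\), then \(\gamma^u\) is Hermitian.
\end{corollary}

\begin{proof}
The \(3\)-form \(\p u\wedge\p\bp u\) descends to \(X\). By Lemma \ref{lem:gauss} its exterior derivative is \((i\p\bp u)\wedge(i\p\bp u)\). Since \(u\) is harmonic, the real \((1,1)\)-form \(i\p\bp u\) is primitive. So its square, wedged with \(\omega^{n-2}\), is a negative constant times \(|\p\bp u|^2\omega^n\). Integration over \(X\) gives \(\p\bp u=0\).

By Lemma \ref{lem:sob}, the \((2,0)\)-part \(\p u\cdot\p u\) of \(\gamma^u\) is then weakly holomorphic. It is therefore an element of \(H^0(X,S^2\Omega^1_X)\).
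\end{proof}

\subsection{Proof of Theorem \ref{thm:kott}}

\begin{proof}[Proof of Proposition \ref{prop:PK}]
Let \(U\subset\B^n\) be the complement of the preimage of the \((2n-2)\)-skeleton. On \(U\) the map \(u\) takes values in a flat manifold, so it is real analytic.

\emph{Step 1: the complement of \(U\) has zero capacity.} Let \(A\) be the matrix whose rows are \(\p u/\p z_j\), in an orthonormal frame of the target simplex, and put \(T=AA^*\). For a constant \((1,0)\)-vector \(\zeta\), write \(A'=\p_\zeta A\). Lemmas \ref{lem:sob} and \ref{lem:gauss} and Corollary \ref{cor:pluri} give
\[\p_\zeta T=A'A^*,\qquad\p_{\bar\zeta}\p_\zeta T=A'A'^*\]
as distributions. As \(T\in W^{1,2}\cap L^\infty\), the chain rule applies:
\[\p_{\bar\zeta}\p_\zeta\log\det(T+\epsilon)=\tr\Big((T+\epsilon)^{-1}A'\big(1-A^*(T+\epsilon)^{-1}A\big)A'^*\Big)\geq0 .\]
So \(\log\det(T+\epsilon)\) has a plurisubharmonic representative. These representatives decrease to a function \(\Psi\), which equals \(\log\det T\) at the Lebesgue points of \(T\).

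The map \(u\) is locally Lipschitz and surjective, so it has full rank on a set of positive measure. Hence \(\Psi\not\equiv-\infty\), and \(\{\Psi=-\infty\}\) has zero capacity. On the other hand, by Lemma \ref{lem:rank}, \(\gamma^u\) has rank at most \(2n-1\) quasi-everywhere outside \(U\). Since \(\gamma^u\) is Hermitian, \(\Psi=-\infty\) at those points. This proves the step. In particular \(U\) is connected and has full measure.

\emph{Step 2: \(u\) is holomorphic on \(U\).} By Step 1, \(u\) is a local diffeomorphism on a dense open subset of \(U\). There \(\gamma^u\) is flat and Hermitian. Its fundamental form is a multiple of \(i\p u\wedge\bp u\), which is closed. So \(\gamma^u\) is K\"ahler and the complex structure is parallel. By analyticity, near each point of \(U\) the map \(u\) is holomorphic for a unique constant orthogonal complex structure on the flat target. As \(U\) is connected, we can orient \(\tilde K\) so that the Jacobian of \(u\) is non-negative on \(U\).

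\emph{Step 3: \(u\) is a homeomorphism.} Let \(o\in\tilde K\), and put \(\rho=d(u,o)\) on the preimage of a conical neighbourhood of \(o\). By Equation \eqref{eq:rho}, \(\rho^2\) is locally in \(W^{2,2}\). On \(U\) it is locally the squared norm of a holomorphic map. Hence \(\log(\rho^2+\epsilon)\) is plurisubharmonic, and so is \(\log\rho\).

Since \(u\) is locally Lipschitz, the Lelong number of \(\log\rho\) is at least one on \(u^{-1}(o)\), and it is zero elsewhere. By Siu's theorem on the analyticity of upper level sets of Lelong numbers \cite{Siu1}, the fibre \(u^{-1}(o)\) is analytic. It is also compact, because \(u\) is proper. A compact analytic subset of \(\B^n\) is finite.

By Step 2, the local degree of \(u\) at each point of the fibre is at least one. The total degree is one, since \(u\) lifts a homotopy equivalence. So every fibre is a single point.

Now pull back the metric of \(K\) to \(X\). Over the regular part of \(K\) the map \(u\) is real analytic, hence holomorphic by Step 2. Being injective, it is locally biholomorphic there. The pulled back metric is therefore PK.
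\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kott}]
Klingler \cite[Theorem 1.11]{Kli} proved that \(H^0(X,S^r\Omega^1_X)=0\) for \(1\leq r\leq n-1\) when \(\Gamma\) is a Kottwitz lattice and \(n+1\) is prime. As \(n\geq4\), this includes \(r=2\). By Proposition \ref{prop:PK}, a metric as in the statement would be isometric to an ordinary PK metric on \(X\). This contradicts Corollary \ref{cor:div}.
\end{proof}

\end{document}
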